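\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tod}{\to^{(d)}_{k\to\infty}}

\title{Hermite expansions and quantitative asymptotic independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_k,k\geq 1)$ be an asymptotically Gaussian sequence in a Wiener chaos of order $p\geq 2$, and let $(\Y_k,k\geq 1)$ be random vectors with limit $\UU$ in $L^2(\Omega)$. Under some additional assumptions, Tudor proved that $(X_k,\Y_k)$ converges in law to $(Z',\UU)$, with $Z'$ Gaussian and independent of $\UU$, and he bounded the corresponding Wasserstein distance. We give a short proof of both statements. The convergence comes from one elementary inequality. If we delete from the Hermite expansion of $X_k$ every term that involves one of $m$ given Gaussian coordinates, then the error in $L^2(\Omega)$ is at most $(m\kappa_4(X_k)/3)^{1/4}$, where $\kappa_4$ is the fourth cumulant. What remains is exactly independent of these coordinates. The Wasserstein bound is obtained by a one-dimensional interpolation. We use no contractions, no product formula, no Stein equation and no form of the Fourth Moment Theorem.
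\end{abstract}

\noindent{\bf 2010 AMS Classification Numbers:} 60F05, 60G15, 60H05, 60H07.

\section{Introduction}

The normal approximation of multiple stochastic integrals is usually studied with two tools. One is the Fourth Moment Theorem of \cite{NuPe}, extended to random vectors in \cite{PeTu}. The other is the Stein-Malliavin calculus of \cite{NP1}, which provides rates of convergence. Both are presented in the monograph \cite{NP-book}.

In \cite{Pi}, Pimentel adapted the second tool in order to measure independence. Tudor \cite{T1} extended this approach to any dimension and applied it on Wiener chaos. Let $X_k=I_p(f_k)$, $k\geq1$, be multiple integrals of order $p\geq 2$ with respect to an isonormal process $(W(h),h\in H)$, and assume that they converge in law to $N(0,\sigma^2)$, with $\sigma>0$. Let $\Y_k$ be random vectors with components in $\DD$ that converge to $\UU$ in $L^2(\Omega)$. Suppose also that $X_k$ and $\Y_k$ are asymptotically uncorrelated and that the chaos expansions of the $\Y_k$ have uniformly small tails. The main result of \cite{T1} (Theorem 3 there) has two conclusions:
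\begin{itemize}
\item The vector $(X_k,\Y_k)$ converges in law to $(Z',\UU)$, where $Z'\sim N(0,\sigma^2)$ is independent of $\UU$.
\item The Wasserstein distance between the laws of these two vectors is bounded in terms of the Malliavin operators, see (\ref{est}) below.
\end{itemize}

The proof in \cite{T1} first solves a Stein equation on $\R^{d+1}$. It then deduces from the Fourth Moment Theorem that the contractions of $f_k$ with the kernels of $\Y_k$ tend to zero, and it treats in turn a single chaos, a finite sum of chaoses and an infinite expansion. For a fixed square integrable random variable, the additional assumptions are removed in \cite[Theorem 1]{T2}, by an argument that relies on \cite{T1}. The first conclusion is a statement of stable convergence (see \cite{PeTa}, \cite{NN}), and there is also a classical way to reach it: apply the theorem of \cite{PeTu} to $(X_k,W(h_1),\ldots,W(h_m))$ and conclude by density. This is quick to state, but the work is then done by the multidimensional Fourth Moment Theorem. To prove that theorem, one has to control contractions or Malliavin covariances and then turn these estimates into a central limit theorem.

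Our purpose is to give a complete proof that avoids both tasks. Since the convergence of $X_k$ is assumed, no central limit theorem has to be proved. Only the independence is in question, and we obtain it by hand. Let $N_i=W(e_i)$, where $(e_i,i\geq1)$ is an orthonormal basis of $H$. For $X$ in the $p$th chaos, let $X^{(m)}$ be the part of the Hermite expansion of $X$ that does not involve $N_1,\ldots,N_m$. We show that
\begin{equation}\label{intro}
\Big(\E\big(X-X^{(m)}\big)^2\Big)^2\leq\frac m3\,\kappa_4(X),
\qquad\mbox{where }\kappa_4(X)=\E X^4-3(\E X^2)^2 .
\end{equation}
The proof consists in bounding the single number $\E[X^2\sum_{i\leq m}(N_i^2-1)]$ from above and from below. Now $X_k^{(m)}$ is independent of $N_1,\ldots,N_m$, while $\UU$ is almost a function of these variables when $m$ is large. The joint convergence follows at once. The Wasserstein bound plays no role in this argument, and we prove it separately by two integrations by parts. The only facts of Gaussian analysis that we quote are the textbook properties of the Hermite polynomials and of the Malliavin derivative, and the equivalence of the $L^r$ norms on a chaos.

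Several of the ingredients come from earlier works. The identity behind the upper bound in the proof of (\ref{intro}) belongs to the spectral approach of Ledoux \cite{Le} and of Azmoodeh, Campese and Poly \cite{ACP}. That no Gaussian coordinate has a large influence on an asymptotically normal sequence in a chaos is known from \cite{NPR} (for homogeneous sums, via contractions) and from \cite{HMP}, where influences are related to asymptotic independence. The covariance of squares is used as a measure of dependence in \cite{RS}, \cite{NR}, \cite{NNP} and \cite{BTZ}. Closest to our lower bound is \cite[Proposition 4.1]{Ve}, where one Gaussian direction is resampled at a cost controlled by such a covariance. The interpolation is the usual smart path method (see \cite{NPR} and \cite[Chapter 6]{NP-book}). Our contribution is the direct proof of (\ref{intro}) and the reduction of the joint convergence to this inequality.

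The paper has the following structure. Section \ref{sec2} is devoted to the Wasserstein bound. In Section \ref{sec3} we state and discuss the main result, which is proved in Section \ref{sec4}. Section \ref{sec5} gives a short application, and the appendix (Section \ref{app}) lists the standard facts that we use.

\section{The multidimensional Stein-Malliavin bound}\label{sec2}

We write $P_F$ for the law of a random vector $F$. For integrable random vectors $F,G$ in $\R^n$, the Wasserstein distance is
\[
d_W(P_F,P_G)=\sup_h|\E h(F)-\E h(G)|,
\]
where $h$ runs over the functions on $\R^n$ that are $1$-Lipschitz for the Euclidean norm. The scalar product of $H$ is denoted by $\langle\cdot,\cdot\rangle$, and the operators $D$ and $(-L)^{-1}$ are recalled in the appendix.

The next estimate is Theorem 1 of \cite{T1}. There, the solution of the Stein equation is written as an integral along a Gaussian path. It is enough to differentiate along this path.

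\begin{prop}\label{pbound}
Let $X,Y_1,\ldots,Y_d\in\DD$ with $\E X=0$, let $\Y=(Y_1,\ldots,Y_d)$ and let $Z\sim N(0,\sigma^2)$ with $\sigma>0$. Set
\[
A_0=\langle D(-L)^{-1}X,DX\rangle,\qquad A_j=\langle D(-L)^{-1}X,DY_j\rangle,\quad j=1,\ldots,d.
\]
Then
\[
d_W\big(P_{(X,\Y)},P_Z\otimes P_{\Y}\big)\leq\frac1\sigma\sqrt{\frac\pi2}\,
\Big[\E|\sigma^2-A_0|+\sum_{j=1}^d\E|A_j|\Big].
\]
\end{prop}

\begin{proof}
The $A_j$ are integrable by the Cauchy-Schwarz inequality. Let $h$ be a $1$-Lipschitz function of $(x_0,\ldots,x_d)$. Its mollifications are $1$-Lipschitz and converge to it uniformly, so we may assume that $h$ is smooth with bounded second derivatives. Take $Z$ independent of $W$ and put
\[
V_\theta=(X\cos\theta+Z\sin\theta,\Y),\qquad\psi(\theta)=\E h(V_\theta),\qquad 0\leq\theta\leq\frac\pi2 .
\]
We have to bound $|\psi(\pi/2)-\psi(0)|$, and
\[
\psi'(\theta)=\cos\theta\,\E[Z\partial_0h(V_\theta)]-\sin\theta\,\E[X\partial_0h(V_\theta)].
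\]
With $Z$ held fixed, the duality (\ref{dual}) and the chain rule give
\[
\E[X\partial_0h(V_\theta)]=\cos\theta\,\E[A_0\,\partial_0\partial_0h(V_\theta)]
+\sum_{j=1}^d\E[A_j\,\partial_0\partial_jh(V_\theta)].
\]
With $W$ held fixed, the identity $\sigma^2\E g'(Z)=\E[Zg(Z)]$ gives
\[
\sigma^2\sin\theta\,\E[A_j\,\partial_0\partial_jh(V_\theta)]=\E[ZA_j\,\partial_jh(V_\theta)],\qquad j=0,\ldots,d.
\]
Therefore
\[
\psi'(\theta)=\frac1{\sigma^2}\,\E\Big[Z\Big(\cos\theta\,(\sigma^2-A_0)\,\partial_0h(V_\theta)
-\sum_{j=1}^dA_j\,\partial_jh(V_\theta)\Big)\Big].
\]
Here $|\partial_jh|\leq1$, the variable $Z$ is independent of the $A_j$, and $\E|Z|=\sigma\sqrt{2/\pi}$. It remains to integrate over $[0,\pi/2]$.
\end{proof}

\section{Asymptotic independence on Wiener chaos}\label{sec3}

\subsection{Preliminary tools}

Throughout, $H$ is a real separable Hilbert space, and the sigma-algebra of the probability space $(\Omega,\mathcal G,P)$ is generated by the isonormal process $W$. We assume that $H$ has infinite dimension. This is no restriction, since independent Gaussian variables can always be adjoined to $W$. We fix an orthonormal basis $(e_i,i\geq1)$ of $H$. The variables $N_i=W(e_i)$ are independent standard normal, and they generate $\mathcal G$ up to null sets.

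Let $\phi_n$ be the Hermite polynomial of degree $n$, normalized by $\E\phi_n(N_1)^2=1$. For a sequence $\alpha=(\alpha_i,i\geq1)$ of nonnegative integers with $|\alpha|=\sum_i\alpha_i<\infty$, let $\Phi_\alpha=\prod_i\phi_{\alpha_i}(N_i)$. Every $X$ in the $p$th Wiener chaos $\mathcal H_p$ has an orthonormal expansion
\begin{equation}\label{herm}
X=\sum_{|\alpha|=p}c_\alpha\Phi_\alpha,
\qquad\mbox{and we set}\qquad
X^{(m)}=\sum_{|\alpha|=p,\ \alpha_1=\cdots=\alpha_m=0}c_\alpha\Phi_\alpha .
\end{equation}
Since $X^{(m)}$ is a function of $(N_i,i>m)$, it is independent of $(N_1,\ldots,N_m)$.

The Gaussian nature of the limit will be used only through the following well-known fact.

\begin{lemma}\label{lmom}
If $X_k\in\mathcal H_p$ converges in law to $N(0,\sigma^2)$, then $\kappa_4(X_k)\to0$.
\end{lemma}

\begin{proof}
Suppose that $\E X_k^2\to\infty$ along a subsequence. Along it, $X_k/(\E X_k^2)^{1/2}$ tends to zero in probability and is bounded in $L^4(\Omega)$ by (\ref{hyper}). So it tends to zero in $L^2(\Omega)$, which is absurd. Hence $(X_k)$ is bounded in $L^2(\Omega)$, and in $L^6(\Omega)$ by (\ref{hyper}). By uniform integrability, $\E X_k^2\to\sigma^2$ and $\E X_k^4\to3\sigma^4$.
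\end{proof}

\subsection{Main result}

The symbol $\to^{(d)}$ stands for convergence in law.

\begin{theorem}\label{main}
Let $p\geq2$ and $d\geq1$ be integers and let $\sigma>0$. Let $X_k=I_p(f_k)$, with $f_k\in H^{\odot p}$, be such that
\[
X_k\tod Z\sim N(0,\sigma^2).
\]
Let $\Y_k=(Y_{1,k},\ldots,Y_{d,k})$, $k\geq1$, be random vectors on $(\Omega,\mathcal G,P)$ that converge in probability to a random vector $\UU$. Then
\begin{equation}\label{conv}
(X_k,\Y_k)\tod(Z',\UU),
\end{equation}
where $Z'\sim N(0,\sigma^2)$ is independent of $\UU$. If in addition $\UU$ is integrable and all the $Y_{j,k}$ belong to $\DD$, then for every $k\geq1$, with $C=\sigma^{-1}\sqrt{\pi/2}$,
\begin{align}
d_W\big(P_{(X_k,\Y_k)},P_{Z'}\otimes P_{\UU}\big)
\leq{}&C\Big[\E\big|\sigma^2-\langle D(-L)^{-1}X_k,DX_k\rangle\big|
+\sum_{j=1}^d\E\big|\langle D(-L)^{-1}X_k,DY_{j,k}\rangle\big|\Big]\nonumber\\
&+d_W(P_{\Y_k},P_{\UU}).\label{est}
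\end{align}
\end{theorem}

A few comments on this statement are in order.
\begin{itemize}
\item Theorem \ref{main} contains Theorem 3 of \cite{T1}. The conclusions are the same. In \cite{T1} it is assumed that $Y_{j,k}\in\DD$, that $\Y_k\to\UU$ in $L^2(\Omega)$, and that for every $j$
\[
\E[X_kY_{j,k}]\to_{k\to\infty}0,\qquad
\sup_{k\geq1}\sum_{n>M}\E(J_nY_{j,k})^2\to_{M\to\infty}0,
\]
where $J_n$ is the projection on $\mathcal H_n$.
\item We do not claim that the weaker assumptions are new, in view of \cite{T2} and of the classical argument recalled in the introduction. We omit the other assumptions because the proof does not use them.
\item The convergence (\ref{conv}) fails for $p=1$, as one sees with $X_k=N_1$ and $\Y_k=N_1^2-1$. The condition $p\geq2$ is used only once, in the form $1-\frac1p\geq\frac12$.
\end{itemize}

\section{Proof of the main result}\label{sec4}

We first prove the inequality (\ref{intro}) and then deduce the theorem.

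\subsection{A key lemma}

\begin{lemma}\label{lkey}
Let $p\geq2$, $m\geq1$ and $X\in\mathcal H_p$. Then
\[
\Big(\E\big(X-X^{(m)}\big)^2\Big)^2\leq\frac m3\,\kappa_4(X).
\]
\end{lemma}

\begin{proof}
By (\ref{hyper}), both sides are continuous on $\mathcal H_p$ for the norm of $L^2(\Omega)$. So we may assume that the expansion (\ref{herm}) is finite. Then $X$ is a polynomial of degree at most $p$ in finitely many $N_i$. Let
\[
S=\sum_{i=1}^m(N_i^2-1),\qquad\mbox{so that }S\in\mathcal H_2\mbox{ and }\E S^2=2m.
\]

\noindent{\bf Step 1.} We bound $\E[X^2S]$ from below. Two distinct indices $\alpha,\beta$ with $|\alpha|=|\beta|$ differ in at least two places. Given $i$, they therefore differ at some $l\neq i$, and integration in $N_l$ gives $\E[(N_i^2-1)\Phi_\alpha\Phi_\beta]=0$. On the diagonal, the recurrence (\ref{rec}) gives $\E[N_i^2\Phi_\alpha^2]=2\alpha_i+1$. Hence
\begin{equation}\label{lower}
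\E[X^2S]=2\sum_{|\alpha|=p}(\alpha_1+\cdots+\alpha_m)\,c_\alpha^2\ \geq\ 2\,\E\big(X-X^{(m)}\big)^2 .
\end{equation}

\noindent{\bf Step 2.} We bound $\E[X^2S]$ from above. Let $a_n=\E\big(J_n(X^2)\big)^2$. Then $a_0=(\E X^2)^2$ and $\sum_na_n=\E X^4$. Moreover $a_n=0$ for $n>2p$, because $X^2$ has degree at most $2p$. Using (\ref{dir}) for the first and the last equality,
\[
\sum_nna_n=\E\|D(X^2)\|_H^2=4\,\E\big[X^2\|DX\|_H^2\big]
=\frac43\,\E\langle DX,D(X^3)\rangle=\frac{4p}3\,\E X^4 .
\]
Consequently
\[
\frac13\,\E X^4=\sum_{n=0}^{2p}\Big(1-\frac n{2p}\Big)a_n
\ \geq\ a_0+\Big(1-\frac1p\Big)a_2\ \geq\ (\E X^2)^2+\frac{a_2}2,
\]
that is, $a_2\leq\frac23\kappa_4(X)$. Since $S\in\mathcal H_2$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{upper}
\big(\E[X^2S]\big)^2=\big(\E[J_2(X^2)\,S]\big)^2\leq2m\,a_2\leq\frac{4m}3\,\kappa_4(X).
\end{equation}
The lemma follows from (\ref{lower}) and (\ref{upper}).
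\end{proof}

\begin{remark}
For $X=m^{-1/2}\sum_{i=1}^mN_iN_{m+i}$ we have $\E X^2=1$, $X^{(m)}=0$ and $\kappa_4(X)=6/m$. So the factor $m/3$ cannot be replaced by a number smaller than $m/6$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Let $t\in\R$ and let $G$ be a complex random variable with $|G|\leq1$. Put $G_m=\E[G\,|\,N_1,\ldots,N_m]$. The expression $\E[e^{\ii tX_k}G]-\E e^{\ii tX_k}\,\E G$ becomes zero when $X_k$ and $G$ are replaced by the independent variables $X_k^{(m)}$ and $G_m$. This replacement changes each of its two terms by at most $|t|\,\E|X_k-X_k^{(m)}|+\E|G-G_m|$. So, by Lemma \ref{lkey},
\begin{equation}\label{cov}
\Big|\E\big[e^{\ii tX_k}G\big]-\E e^{\ii tX_k}\,\E G\Big|
\leq2|t|\Big(\frac m3\,\kappa_4(X_k)\Big)^{1/4}+2\,\E|G-G_m|.
\end{equation}
We let $k\to\infty$, using Lemma \ref{lmom}, and then $m\to\infty$, using the martingale convergence theorem. This gives
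\[
\E\big[e^{\ii tX_k}G\big]\to_{k\to\infty}e^{-\sigma^2t^2/2}\,\E G .
\]
Now take $G=e^{\ii\lambda\cdot\UU}$ with $\lambda\in\R^d$. Since $\Y_k\to\UU$ in probability, we have $\E|e^{\ii\lambda\cdot\Y_k}-G|\to0$. Therefore
\[
\E e^{\ii tX_k+\ii\lambda\cdot\Y_k}\to_{k\to\infty}e^{-\sigma^2t^2/2}\,\E e^{\ii\lambda\cdot\UU},
\]
and (\ref{conv}) follows from L\'evy's continuity theorem.

To obtain (\ref{est}), note that if $h$ is $1$-Lipschitz on $\R^{d+1}$, then $y\mapsto\E h(Z',y)$ is $1$-Lipschitz on $\R^d$. Thus $d_W(P_{Z'}\otimes P_{\Y_k},P_{Z'}\otimes P_{\UU})\leq d_W(P_{\Y_k},P_{\UU})$. We conclude by the triangle inequality and Proposition \ref{pbound} applied to $(X_k,\Y_k)$. \qed

\section{An application}\label{sec5}

The inequality (\ref{cov}) holds for every orthonormal basis of $H$, so the basis may change with $k$. This covers some sequences $(\Y_k,k\geq1)$ that converge only in law and have no Malliavin regularity.

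\begin{prop}\label{papp}
Let $(X_k,k\geq1)$ be as in Theorem \ref{main}. Let $\Y_k=g_k(W(h_{1,k}),\ldots,W(h_{m_k,k}))$, where $h_{i,k}\in H$ and $g_k:\R^{m_k}\to\R^d$ is a Borel function. If $\Y_k$ converges in law to $\UU$ and $m_k\,\kappa_4(X_k)\to0$, then (\ref{conv}) holds.
\end{prop}

\begin{proof}
For each $k$, choose the basis so that the span of $e_1,\ldots,e_{m_k}$ contains all the $h_{i,k}$. Apply (\ref{cov}) with $m=m_k$ and $G=e^{\ii\lambda\cdot\Y_k}$. Then $G_m=G$, so the right-hand side tends to zero, and L\'evy's theorem applies as before.
\end{proof}

It is not enough that $m_k\,\kappa_4(X_k)$ be bounded, as a variant of the counter-example in \cite{T1} shows. Take $X_k=(2k)^{-1/2}\sum_{i=1}^k(N_i^2-1)$, $\Y_k=X_k^2$ and $m_k=k$. Then $m_k\,\kappa_4(X_k)=12$, and $(X_k,\Y_k)$ converges in law to $(Z,Z^2)$ with $Z\sim N(0,1)$.

\section{Appendix: Wiener chaos and the Malliavin derivative}\label{app}

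We list here the facts of Gaussian analysis used above.

\medskip
\noindent{\it Hermite polynomials} (see \cite[Section 1.1]{N}). With $\phi_{-1}=0$ and $\phi_0=1$, we have
\begin{equation}\label{rec}
x\,\phi_n(x)=\sqrt{n+1}\,\phi_{n+1}(x)+\sqrt n\,\phi_{n-1}(x),\qquad n\geq0.
\end{equation}
The variables $\Phi_\alpha$ form an orthonormal basis of $L^2(\Omega,\mathcal G,P)$. Those with $|\alpha|=n$ form an orthonormal basis of the $n$th Wiener chaos $\mathcal H_n$, which is also the set of the multiple integrals $I_n(f)$ with $f$ in the symmetric tensor power $H^{\odot n}$. We denote by $J_n$ the orthogonal projection on $\mathcal H_n$. A polynomial of degree at most $q$ in finitely many $N_i$ belongs to $\mathcal H_0\oplus\cdots\oplus\mathcal H_q$.

\medskip
\noindent{\it The Malliavin derivative} (see \cite[Propositions 1.2.2 and 1.2.3]{N}). For a polynomial $F=Q(N_1,\ldots,N_r)$, the derivative is the gradient $DF=\sum_i\partial_iQ(N_1,\ldots,N_r)\,e_i$. The operator $D$ extends to the space $\DD$ of all $F\in L^2(\Omega)$ with $\sum_nn\,\E(J_nF)^2<\infty$, and
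\begin{equation}\label{dir}
\E\langle DF,DG\rangle=\sum_{n\geq1}n\,\E[J_nF\,J_nG],\qquad F,G\in\DD.
\end{equation}
For polynomials, which is the only case needed in Lemma \ref{lkey}, this follows directly from $\phi_n'=\sqrt n\,\phi_{n-1}$. We set $(-L)^{-1}F=\sum_{n\geq1}n^{-1}J_nF$. Then (\ref{dir}) gives
\begin{equation}\label{dual}
\E[XG]=\E\langle D(-L)^{-1}X,DG\rangle,\qquad X,G\in\DD,\quad\E X=0.
\end{equation}
The chain rule states that if $F=(F_1,\ldots,F_r)$ has components in $\DD$ and $g$ is of class $C^1$ with bounded derivatives, then $g(F)\in\DD$ and $Dg(F)=\sum_j\partial_jg(F)\,DF_j$.

\medskip
\noindent{\it Equivalence of norms} (see \cite[Theorem 5.10]{Ja}). For $X\in\mathcal H_p$ and $r\geq2$,
\begin{equation}\label{hyper}
(\E|X|^r)^{1/r}\leq(r-1)^{p/2}(\E X^2)^{1/2}.
\end{equation}

\end{document}
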